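\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheoremstyle{stat}{9pt}{9pt}{\itshape}{}{\scshape}{.}{0.7em}{}
\newtheoremstyle{expl}{9pt}{9pt}{\normalfont}{}{\scshape}{.}{0.7em}{}
\theoremstyle{stat}
\newtheorem{main}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{expl}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}
\renewcommand{\proofname}{\normalfont\scshape Proof}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vp}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\Met}{\mathit{Met}^0}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}
\begin{center}
{\bf\Large Smooth Guichard nets and the initial value problem\\[1mm]
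for constant curvature 2-metrics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{3mm}
\noindent{\bf Abstract} \ \ Generic conformally flat hypersurfaces in
4-dimensional space forms correspond to Guichard nets. Burstall,
Hertrich-Jeromin and Suyama constructed one-parameter families of such nets
from a special class of analytic 2-metrics of curvature $-1$. We treat all
smooth nets and all smooth 2-metrics. Every smooth net is analytic in the
direction of the middle principal curvature, and germs of nets correspond
bijectively to two smooth and four analytic functions of one variable. We give
a necessary and sufficient condition for a smooth 2-metric to evolve to a net
with a given value of the parameter. The set of admissible values is empty, a
pair $\pm k$, or $\R\setminus\{0\}$. The last case occurs exactly for the
special class above, whose analyticity thus becomes a conclusion.

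\section*{Introduction}

Our purpose is to describe, near a point, all smooth generic conformally flat
hypersurfaces in 4-dimensional space forms, and to decide which 2-metrics of
constant curvature $-1$ give rise to them. \emph{Generic} means that the three
principal curvatures are distinct, \emph{smooth} means $C^\infty$, and
\emph{analytic} means real-analytic. Functions and metrics are considered as
germs at the origin.

Cartan \cite{ca} classified the conformally flat hypersurfaces of dimension at
least four; they have at most two distinct principal curvatures. Generic ones
exist only in dimension three, where special classes have been determined
explicitly, for instance in \cite{hs1} and \cite{hs2}.

By a theorem of Hertrich-Jeromin (\cite{he}, \S\S2.3--2.4), a generic
conformally flat hypersurface carries canonical curvature line coordinates in
which its induced metric is conformal to
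\[
g=\cos^2\vp\,dx^2+\sin^2\vp\,dy^2+dz^2,\qquad 0<\vp<\pi/2, \tag{1}
\]
where $z$ belongs to the middle principal curvature. Conversely, each
conformally flat metric (1) arises in this way from exactly one M\"obius class
of hypersurfaces. Canonical coordinates centred at a given point are unique up
to signs and the interchange of $x$ and $y$. We call a smooth function $\vp$ a
\emph{Guichard net}, or simply a \emph{net}, if (1) is conformally flat. We
write $Lf=f_{xx}-f_{yy}$.

Burstall, Hertrich-Jeromin and Suyama \cite{bhs} found that a net with
$\vp_z\vp_{xz}\vp_{yz}\ne0$ induces on each plane $z=\mathrm{const}$ a metric
of curvature $-1$, namely
\[
\hat g=\hat A^2dx^2+\hat B^2dy^2,\qquad
\hat A=-\frac{\vp_{xz}}{\vp_z\sin\vp},\qquad
\hat B=\frac{\vp_{yz}}{\vp_z\cos\vp}. \tag{2}
\]
Their Main Theorem 2 concerns the inverse problem under two restrictions:
$\hat g$ is analytic, and it is required to evolve to a net for \emph{every}
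non-zero value of $\vp_z(0)$. The metrics with these properties form a class
that was later named $\Met$. Suyama \cite{su} related this class to surfaces
in $S^3$ and characterised the analytic surfaces in $S^3$ that lead to generic
conformally flat hypersurfaces; see also \cite{ms}. Szewieczek \cite{sz}
showed that the coordinate surfaces of a net are Calapso's G-surfaces.
Donaldson and Terng \cite{dt} wrote the Gauss--Codazzi equations as a
$U/K$-system, constructed solutions by soliton methods, and observed that, by
the Cartan--K\"ahler theory of \cite{tw}, the local \emph{analytic} solutions
depend on six functions of one variable. To our knowledge no description of
all smooth solutions has been given. The difficulty is that the system has
both real and complex characteristics, so that its Cauchy problem is
ill-posed.

Our first result is such a description (see Theorems 1 and 2 in \S2.2).

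\begin{main}
Every smooth Guichard net $\vp$ is analytic in $z$. The assignment
\[
\vp\longmapsto
\begin{cases}
(f_0,f_1)(x)=(\vp,\vp_y)(x,0,0),\\
(h_0,h_1,h_2,h_3)(z)=(\vp,\vp_x,\vp_y,L\vp)(0,0,z)
\end{cases}
\]
is a bijection from the set of smooth nets onto the set of sextuples in which
$f_0,f_1$ are smooth, $h_0,\dots,h_3$ are analytic, and
\[
h_0(0)=f_0(0)\in(0,\pi/2),\qquad h_1(0)=f_0'(0),\qquad h_2(0)=f_1(0).
\]
The net is analytic if and only if $f_0$ and $f_1$ are analytic.
\end{main}

Up to the finite ambiguity in the coordinates, these sextuples therefore
parametrise the M\"obius classes of germs of smooth generic conformally flat
hypersurfaces. It also follows that the middle curvature lines of such a
hypersurface in $\R^4$ are always analytic curves (Corollary 2.2).

Next, let $\hat g=\hat A^2dx^2+\hat B^2dy^2$ be a smooth metric of curvature
$-1$. We \emph{mark} it by fixing the signs of $\hat A,\hat B$ and a number
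$\lambda\in(0,\pi/2)$. By Theorem 3 of \cite{bhs} there are unique functions
$\vp(x,y)$ and $v(x,y)$ with $\vp(0)=\lambda$, $v(0)=1$ and
\[
\begin{aligned}
\vp_x&=\hat A_y/\hat B+\hat A\cos\vp,&\qquad
\vp_y&=-\hat B_x/\hat A+\hat B\sin\vp,\\
v_x&=-\hat Av\sin\vp,& v_y&=\hat Bv\cos\vp .
\end{aligned}\tag{3}
\]
We say that a net \emph{issues from $\hat g$ with parameter $k\neq0$} if it
induces $\hat A,\hat B$ on $z=0$ by (2), and if its value and its
$z$-derivative at the origin are $\lambda$ and $k$. Let $K(\hat g)$ be the set
of parameters of the smooth nets issuing from $\hat g$. For $k\in\R$, consider
the following linear equations for one function $R(x,y)$:
\[
\begin{aligned}
\bigl(R\sin^2\vp+L\vp\,\sin\vp\cos\vp-\tfrac12k^2v^2\bigr)_x&=\vp_xL\vp,\\
\bigl(R\cos^2\vp-L\vp\,\sin\vp\cos\vp+\tfrac12k^2v^2\bigr)_y&=\vp_yL\vp .
\end{aligned}\tag{$4_k$}
\]
They are an integrated form of Proposition 3.1-(3) of \cite{bhs}. In this
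notation $\Met$, the union of the classes (A) and (B) of \cite{bhs}, consists
of the analytic marked metrics for which $(4_0)$ is solvable and
\[
v^2=\zeta(x)\sin^2\vp-\eta(y)\cos^2\vp \tag{5}
\]
with analytic functions $\zeta,\eta$.

Each solution $R$ of $(4_k)$ yields Cauchy data on $z=0$. We shall see that
these data always have a unique smooth complex-valued evolution $\check\vp$ in
the \emph{imaginary} direction $z=i\tau$, where the problem is hyperbolic. Our
second result reads as follows (see Theorem 4 in \S3.2, and Theorem 6 and
Proposition 4.1 in \S4.2).

\begin{main}
Let $\hat g$ be a smooth marked metric of curvature $-1$.

{\rm(1)} The nets issuing from $\hat g$ with parameter $k$ correspond
bijectively to the solutions $R$ of $(4_k)$ for which the four functions
$\tau\mapsto(\check\vp,\check\vp_x,\check\vp_y,L\check\vp)(0,0,i\tau)$ are
analytic. If $\hat g$ is analytic, every solution has this property.

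{\rm(2)} The set $K(\hat g)$ is empty, a pair $\{k,-k\}$, or
$\R\setminus\{0\}$. The last case occurs if and only if $\hat g\in\Met$. In
particular, if two smooth nets with different values of $k^2$ issue from
$\hat g$, then $\hat g$ and all nets issuing from it are analytic.

{\rm(3)} If the 3-jet at $0$ of the sextuple of a net lies outside a certain
proper analytic subset, then the metric $\hat g$ induced on $z=0$ has
$K(\hat g)=\{\pm\vp_z(0)\}$.
\end{main}

Thus the converse part of Main Theorem 2 of \cite{bhs} holds without
analyticity, and with two values of the parameter in place of all values.
Moreover, the nets constructed there are exceptional, while (1) covers all
nets for which (2) is defined. For analytic $\hat g$, the existence statement
in (1) is already implicit in Proposition 4.2 of \cite{bhs}. The new content
lies in the smooth case and in the rigidity statement (2).

The methods have classical sources. In \S2.1 we use Picard iteration for an
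overdetermined system in the manner of Darboux \cite{da} (see \cite{bjk} for a
modern treatment), along complex characteristics as in the work of H.~Lewy and
Garabedian. In \S2.2 we use Kato's device of powers of a cut-off function
\cite{ka}, and in \S4.1 the weighted norms customary for Fuchsian equations.
Our results are local. They parametrise the nets by free functions but do not
give closed formulas; in particular, we do not list the members of $\Met$
explicitly.

\section{A first order system for Guichard nets}

In this section we replace the condition of conformal flatness by a semilinear
system of first order and record its integrability conditions. From now on
$c=\cos\vp$ and $s=\sin\vp$.

Put $R=(\vp_{zz}-L\vp\cos2\vp)/\sin2\vp$. By Proposition 1.1 of \cite{bhs},
the metric (1) is conformally flat if and only if the following four
expressions vanish:
\begin{align*}
C_1&=\vp_{xyz}+\vp_x\vp_{yz}\tan\vp-\vp_y\vp_{xz}\cot\vp,\\
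C_2&=\tfrac12(L\vp+\vp_{zz})_x+R\vp_x-\vp_z\vp_{xz}\cot\vp,\\
C_3&=\tfrac12(L\vp-\vp_{zz})_y+R\vp_y-\vp_z\vp_{yz}\tan\vp,\\
C_4&=\tfrac12(\vp_{xx}+\vp_{yy}+\vp_{zz})_z
 +\frac{L\vp-\vp_{zz}\cos2\vp}{\sin2\vp}\,\vp_z
 -\vp_x\vp_{xz}\cot\vp+\vp_y\vp_{yz}\tan\vp .
\end{align*}
With $\vp$ we associate the vector $U=(\vp,u,p,q,a,\alpha,b,\beta)$, where
$(p,q,u)=(\vp_x,\vp_y,\vp_z)$ and
\begin{equation}\label{def}
a=-\frac{\vp_{xz}}{s},\qquad b=\frac{\vp_{yz}}{c},\qquad
\alpha=\frac{\vp_{zz}-L\vp}{2s},\qquad \beta=\frac{\vp_{zz}+L\vp}{2c}.
\end{equation}
Then $L\vp=\beta c-\alpha s$ and $R=\beta s+\alpha c$.

Now regard the eight components of $U$ as independent unknowns. The
\emph{system} (S) consists of the equations
\begin{gather}
\vp_z=u,\qquad u_z=\beta c+\alpha s,\qquad p_z=-as,\qquad q_z=bc,\label{T1}\\
a_y=bp,\qquad \alpha_y=q\beta-ub,\qquad b_x=-aq,\qquad
\beta_x=-p\alpha-ua,\label{T2}
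\end{gather}
together with $e_1=\dots=e_{10}=0$, where
\[
\begin{aligned}
e_1&=p_y-q_x,&\qquad e_2&=p_x-q_y-\beta c+\alpha s,\\
e_3&=a_z+\alpha_x-p\beta,& e_4&=\alpha_z-a_x+bq+u\beta,\\
e_5&=b_z-\beta_y-q\alpha,& e_6&=\beta_z+b_y+ap-u\alpha,\\
e_7&=\vp_x-p,& e_8&=\vp_y-q,\\
e_9&=u_x+as,& e_{10}&=u_y-bc .
\end{aligned}
\]

\begin{prop}\label{bianchi}
If a smooth $U$ satisfies \eqref{T1} and \eqref{T2}, then
\[
\begin{aligned}
\pa_ze_1&=bs\,e_7-ac\,e_8,&\qquad
\pa_ze_2&=se_4-ce_6-ac\,e_7+bs\,e_8,\\
\pa_ye_3&=pe_5-\beta e_1-be_9,&
\pa_ye_4&=qe_6-ue_5-be_2+\beta e_{10},\\
\pa_xe_5&=-qe_3+\alpha e_1+ae_{10},&
\pa_xe_6&=-pe_4-ue_3+ae_2-\alpha e_9,\\
\pa_ze_7&=e_9,& \pa_ze_8&=e_{10},\\
\pa_ze_9&=se_3+(\alpha c-\beta s)e_7,&
\pa_ze_{10}&=-ce_5+(\alpha c-\beta s)e_8 .
\end{aligned}
\]
\end{prop}

\begin{proof}
In each case we interchange the order of differentiation and insert \eqref{T1}
and \eqref{T2}. The formulas for $e_7$ and $e_8$ are immediate. For the others
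we obtain
\begin{align*}
\pa_ze_1&=-bps-ac\vp_y+aqc+bs\vp_x,\\
\pa_ze_2&=s(\alpha_z-a_x+u\beta)-c(\beta_z+b_y-u\alpha)-ac\vp_x+bs\vp_y,\\
\pa_ye_3&=p(b_z-\beta_y-q\alpha)-\beta(p_y-q_x)-b(u_x+as),\\
\pa_ye_4&=q(\beta_z+b_y+ap)-u(b_z-\beta_y)-b(p_x-q_y+\alpha s)+\beta u_y,\\
\pa_xe_5&=-q(a_z+\alpha_x-p\beta)+\alpha(p_y-q_x)+a(u_y-bc),\\
\pa_xe_6&=-p(\alpha_z-a_x+bq)-u(a_z+\alpha_x)+a(p_x-q_y-\beta c)-\alpha u_x,\\
\pa_ze_9&=s(a_z+\alpha_x)-p\alpha c+(\alpha c-\beta s)\vp_x,\\
\pa_ze_{10}&=c(\beta_y-b_z)+q\beta s+(\alpha c-\beta s)\vp_y .
\end{align*}
These are the stated combinations of the $e_j$.
\end{proof}

\begin{prop}\label{equiv}
The map $\vp\mapsto U$ is a bijection from the set of Guichard nets onto the
set of smooth real solutions of {\rm(S)} with $0<\vp<\pi/2$.
\end{prop}

\begin{proof}
The equations \eqref{T1} and $e_1=e_2=e_7=\dots=e_{10}=0$ say precisely that
$U$ is the vector associated with $\vp$. For such a vector, substitution gives
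\begin{gather*}
C_1=-s(a_y-bp)=c(b_x+aq),\qquad C_2=c(\beta_x+p\alpha+ua),\\
C_3=-s(\alpha_y-q\beta+ub),\qquad 2C_4=se_4+ce_6 .
\end{gather*}
Hence $C_1=C_2=C_3=0$ is equivalent to \eqref{T2}. When \eqref{T2} holds, the
formulas for $\pa_ze_9$, $\pa_ze_{10}$ and $\pa_ze_2$ in Proposition
\ref{bianchi} give $e_3=e_5=0$ and $se_4=ce_6$. Then $C_4=0$ is equivalent to
$e_4=e_6=0$.
\end{proof}

Put $P=p+q$, $M=p-q$, $A_\pm=\alpha\pm ia$ and $B_\pm=\beta\pm ib$. The pairs
of equations $e_1=e_2=0$, $e_3=e_4=0$ and $e_5=e_6=0$ are equivalent,
respectively, to
\begin{align}
(\pa_x-\pa_y)P&=(\pa_x+\pa_y)M=\beta c-\alpha s,\label{cP}\\
(\pa_x\mp i\pa_z)A_\pm&=p\beta\pm i(bq+u\beta),\label{cA}\\
(\pa_y\pm i\pa_z)B_\pm&=-q\alpha\pm i(u\alpha-ap).\label{cB}
\end{align}
So (S) combines one wave equation with two Cauchy--Riemann systems.

\section{Construction of Guichard nets from data on two lines}

In \S2.1 we solve (S) with $z$ complex. In \S2.2 we show that every smooth net
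extends to complex $z$, so that this construction yields all nets.

\subsection{Integration along characteristics}

We allow $U$ to be complex-valued and work on one of the spaces
\[
E_1=\R\times\R\times\C,\qquad E_2=\R\times\R\times i\R,\qquad E_3=\C^3 .
\]
On $E_2$ we write $z=i\tau$ and $\pa_z=-i\pa_\tau$. Put $\rho=|x|+|y|+|z|$ and
$\Omega_r(E)=\{X\in E:\rho(X)<r\}$. A function on $\Omega_r(E)$, or on a
coordinate axis of $E$, is \emph{regular} if it is smooth, and holomorphic in
those variables that range over $\C$.

We use two kinds of data. Both contain the numbers $\vp(0)$, $u(0)$ and the
values of $P,M$ on the $x$-axis. In addition,
\begin{itemize}
\item data \emph{of the first kind} contain the values of $A_\pm$ and $B_\pm$
on the $z$-axis;
\item data \emph{of the second kind} contain the values of $A_\pm$ on the
$x$-axis and those of $B_\pm$ on the $y$-axis. This kind is used only on $E_2$
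and $E_3$.
\end{itemize}
For each unknown we join $X=(x,y,z)$ to the place where its data are given by
a polygonal path. Where two end points are listed, they belong to the first
and the second kind respectively.
\[
\begin{array}{ll}
\vp,\ u:& X\to(x,y,0)\to(x,0,0)\to0,\\
P:& X\to(x,y,0)\to(x+y,0,0),\\
M:& X\to(x,y,0)\to(x-y,0,0),\\
A_\pm:& X\to(x,0,z)\to(0,0,z\pm ix)\ \text{ or }\ (x\mp iz,0,0),\\
B_\pm:& X\to(0,y,z)\to(0,0,z\mp iy)\ \text{ or }\ (0,y\pm iz,0).
\end{array}
\]
These paths stay in $E$. Along every segment, (S) prescribes the derivative of
the unknown concerned. For the first segments we use \eqref{T1} and
\eqref{T2}. For the others we use \eqref{cP}--\eqref{cB} and
$e_7=\dots=e_{10}=0$. Integration along the paths gives an equation
\begin{equation}\label{int}
U=\cT U .
\end{equation}
Each component of $(\cT U)(X)$ is the sum of the datum at the end of the path
and at most three terms of the form
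\begin{equation}\label{term}
\ell(X)\int_0^1F\bigl(U(\Lambda_\sigma X)\bigr)\,d\sigma .
\end{equation}
Here $F$ is an entire function, $\ell$ is a linear form with $|\ell|\le\rho$,
and the $\Lambda_\sigma:E\to E$ are restrictions of complex linear maps. They
satisfy
\begin{equation}\label{norm}
\rho(\Lambda_\sigma X)\le\rho(X),
\end{equation}
since this holds at the vertices of the paths and $\rho$ is convex.

\begin{prop}\label{goursat}
For regular data of either kind and small $r$, the system {\rm(S)} has a
regular solution on $\Omega_r(E)$ with these data. Every continuous solution
of \eqref{int} agrees with it near the origin. In particular, so does every
$C^1$ solution of {\rm(S)} that has these data and is holomorphic in the
complex variables.
\end{prop}

\begin{proof}
The data determine the value $U(0)$. Consider the continuous functions on
$\Omega_r(E)$ that are holomorphic in the complex variables and satisfy
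$|U-U(0)|\le1$. By \eqref{term} and \eqref{norm}, for small $r$ the operator
$\cT$ maps this set into itself and has Lipschitz constant at most $1/2$ in
the supremum norm. This gives a fixed point $U$. The same Lipschitz estimate
gives the uniqueness statement.

Let $|\cdot|_m$ denote the supremum on $\Omega_r(E)$ of the norm of the $m$-th
differential, taken with respect to the norm $\rho$. By \eqref{norm},
composition with $\Lambda_\sigma$ does not increase $|\cdot|_m$. When
\eqref{term} is differentiated $m$ times, the only term of order $m$ in $U$ is
linear in the $m$-th differential, with coefficient $\ell\cdot dF$. Hence, for
a small $r$ that does not depend on $m$,
\[
|\cT U'|_m\le\tfrac12|U'|_m+K_m
\]
for all smooth $U'$ in our set, where $K_m$ depends only on the data and on
bounds for $|U'|_j$ with $j<m$. By induction on $m$, the iterates of the
constant function $U(0)$ are bounded in every $C^m$. So their limit $U$ is
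regular, with bounded derivatives.

It remains to verify (S). Differentiating \eqref{int}, we find that \eqref{T1}
and \eqref{T2} hold everywhere, and that
\[
\begin{array}{ll}
e_1=e_2=e_8=e_{10}=0\ \text{ on } z=0,\qquad&
e_7=e_9=0\ \text{ on the $x$-axis},\\
e_3=e_4=0\ \text{ on } y=0,& e_5=e_6=0\ \text{ on } x=0 .
\end{array}
\]
On $z=0$ we have $\pa_ye_7=q_x-p_y=0$ and
$\pa_ye_9=(bc)_x+(as)_y=-bs\,e_7$. So $e_7$ and $e_9$ vanish on $z=0$ as well.
Thus each $e_j$ vanishes on a coordinate plane, and Proposition \ref{bianchi}
expresses its derivative across that plane as a linear combination of
$e_1,\dots,e_{10}$. The coefficients are bounded in terms of $U(0)$ alone.
Integration gives $\max_j\sup|e_j|\le Cr\max_j\sup|e_j|$ on $\Omega_r(E)$.
Hence all $e_j$ vanish if $Cr<1$.
\end{proof}

Since (S) has real coefficients, $U^*(x,y,z)=\overline{U(x,y,\bar z)}$ is a
solution on $E_1$ or $E_2$ whenever $U$ is. We call data of the first kind
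\emph{real} if $U$ and $U^*$ have the same data. In that case $U=U^*$ by
uniqueness, so that $U$ is real for real $z$.

\subsection{Analyticity in the middle principal direction}

\begin{theorem}\label{partial}
Every smooth solution of {\rm(S)} near $0\in\R^3$ extends to a regular
solution on some $\Omega_r(E_1)$.
\end{theorem}

\begin{proof}
Let $V=(c,s,u,P,M,A_+,A_-,B_+,B_-)$. We have $c_z=-us$ and $s_z=uc$. Together
with \eqref{T1}, \eqref{cA} and \eqref{cB}, this shows that each component $W$
of $V$ satisfies an equation
\[
\cD W=Q(V),\qquad
\cD\in\{\pa_z,\ \pa_x\mp i\pa_z,\ \pa_y\pm i\pa_z\},
\]
where $Q$ is a quadratic form with constant coefficients. Let $\|\cdot\|$ be
the norm of the Sobolev space $H^3(\R^3)$, which is an algebra and embeds in
$C^1$. By Plancherel's theorem, $\|\pa_zf\|\le\|\cD f\|$ for each of these
operators and each smooth $f$ with compact support.

Choose a cut-off function $\chi$ that equals $1$ near the origin. Multiply $V$
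by a second cut-off function that equals $1$ near the support of $\chi$. Put
$N_n=\max_W\|\chi^n\pa_z^nW\|$ for $n\geq0$. We have
\begin{align*}
\chi^{n+1}\pa_z^{n+1}W&=\pa_z(\chi^{n+1}\pa_z^nW)-(n+1)\chi_z\,\chi^n\pa_z^nW,\\
\cD(\chi^{n+1}\pa_z^nW)&=\chi\cdot\chi^n\pa_z^nQ(V)
 +(n+1)(\cD\chi)\,\chi^n\pa_z^nW .
\end{align*}
With Leibniz' rule these identities give
\[
N_{n+1}\le C(n+1)N_n+C\sum_{j=0}^n\binom njN_jN_{n-j},
\]
where $C$ is independent of $n$. By induction, $N_n\le N_0C_0^{\,n}n!$ with
$C_0=C(1+N_0)$.

Near the origin, therefore, $V$ and its first derivatives are the sums of
their Taylor series in $z$, and these series converge uniformly on some
$\Omega_r(E_1)$. The same holds for $\vp$, because $\vp_z=u$. So $U$ has a
$C^1$ extension that is holomorphic in $z$, and this extension solves (S) by
the identity theorem. Its data of the first kind are regular. By Proposition
\ref{goursat}, it is regular itself.
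\end{proof}

\begin{theorem}\label{class}
The assignment in Main Theorem 1 is a bijection, and the net is analytic if
and only if $f_0$ and $f_1$ are analytic.
\end{theorem}

\begin{proof}
The functions $h_j$ of a net are analytic by Theorem \ref{partial}, and the
conditions at the origin hold trivially. The sextuple determines the data of
the first kind: $\vp(0)=h_0(0)$, $u(0)=h_0'(0)$, $P=f_0'+f_1$ and $M=f_0'-f_1$
on the $x$-axis, and
\begin{equation}\label{axis}
a=-\frac{h_1'}{\sin h_0},\qquad b=\frac{h_2'}{\cos h_0},\qquad
\alpha=\frac{h_0''-h_3}{2\sin h_0},\qquad \beta=\frac{h_0''+h_3}{2\cos h_0}
\end{equation}
on the $z$-axis. So the assignment is injective, by Theorem \ref{partial} and
Proposition \ref{goursat}.

Conversely, for any sextuple as in Main Theorem 1 these formulas define real
regular data on $E_1$. By Propositions \ref{goursat} and \ref{equiv}, the
corresponding solution restricts to a net $\vp$. On the $x$-axis we have
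$\vp_x=f_0'$ and $\vp_y=f_1$, and hence $\vp=f_0$. On the $z$-axis both $\vp$
and $h_0$ solve $w''=\beta\cos w+\alpha\sin w$ with the same initial values,
so $\vp=h_0$ there. Then \eqref{T1}, \eqref{axis} and the conditions at the
origin give $p=h_1$, $q=h_2$ and $L\vp=h_3$ on the $z$-axis.

If $f_0$ and $f_1$ are analytic, the data are regular on $E_3$. The solution
on $E_3$ restricts to the solution on $E_1$, so the net is analytic. The
converse is clear.
\end{proof}

\begin{cor}
On a smooth generic conformally flat hypersurface $f$ in $\R^4$, the curvature
lines of the middle principal curvature are analytic curves.
\end{cor}

\begin{proof}
In canonical coordinates the induced metric is $I=e^{2\omega}g$. For a
suitable unit normal, the principal curvatures satisfy
\[
\kappa_1=\kappa_3+e^{-\omega}\tan\vp,\qquad
\kappa_2=\kappa_3-e^{-\omega}\cot\vp,\qquad
(\kappa_3)_z=-e^{-\omega}\vp_z
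\]
(\cite{su}, (2.2.2) and (2.2.5)). By the Gauss equation, the Schouten tensor
$S_I$ is an analytic function of $\omega$, $\kappa_3$ and $\vp$. Evaluate the
transformation law
\[
S_I=S_g-\nabla d\omega+d\omega\otimes d\omega-\tfrac12|d\omega|^2g
\]
on $(\pa_z,\,\cdot\,)$. This shows that along a $z$-line the vector
$(\omega,\omega_x,\omega_y,\omega_z,\kappa_3)$ solves an ordinary differential
equation that depends analytically on the unknowns and on the 2-jet of $\vp$.
That 2-jet is analytic in $z$ by Theorem \ref{partial}, and hence so is the
vector. The Gauss--Weingarten equations along the line therefore have analytic
coefficients, and $f$ is analytic in $z$.
\end{proof}

\section{Initial data on a coordinate surface}

In \S3.1 we determine the smooth data on $z=0$ that extend to a net. In \S3.2
we apply the result to the data defined by a 2-metric.

\subsection{Solvability of the Cauchy problem}

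A \emph{Cauchy datum} is a smooth real vector $U_0(x,y)$ with $0<\vp<\pi/2$
that satisfies the equations of (S) containing no $z$-derivative. These are
\eqref{T2} and $e_1=e_2=e_7=\dots=e_{10}=0$. The other eight equations have
the form $U_z=\Phi(U,U_x,U_y)$. By repeated differentiation they express
$\pa_z^nU|_{z=0}$ through $U_0$ and its derivatives. We denote the resulting
real expression by $U_n(x,y)$.

A Cauchy datum provides data of the second kind. Let $\check U$ be the
solution on $E_2$ with these data, and let $\check\vp$ be its first component.
The paths of the second kind that start in the plane $z=0$ remain in it. Hence
$U_0$ and $\check U|_{z=0}$ solve the same contracting integral equation on
that plane, and they coincide. It follows that $\pa_z^n\check U|_{z=0}=U_n$
for all $n$.

\begin{theorem}\label{cauchy}
For a Cauchy datum $U_0$ the following are equivalent.

{\rm(1)} $U_0$ is the restriction to $z=0$ of the vector $U$ of a smooth net.

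{\rm(2)} There is a constant $C$ such that $|U_n|\le C^{n+1}n!$ for all $n$,
on a fixed neighbourhood of the origin.

{\rm(3)} The four functions
$\tau\mapsto(\check\vp,\check\vp_x,\check\vp_y,L\check\vp)(0,0,i\tau)$ are
analytic at $\tau=0$.

\noindent The net in {\rm(1)} is unique. If $U_0$ is analytic, then these
conditions hold and the net is analytic.
\end{theorem}

\begin{proof}
Assume (1), and extend $U$ to $E_1$ by Theorem \ref{partial}. Then
$U=\sum U_nz^n/n!$. This proves uniqueness, and Cauchy's estimates give (2).
The restriction of $U$ to $E_2$ has the same data of the second kind as
$\check U$. So it equals $\check U$, which gives (3).

Assume (3). By \eqref{axis}, the components $a,\alpha,b,\beta$ of $\check U$
extend holomorphically from the imaginary $z$-axis. Their Taylor coefficients
are components of $U_n(0,0)/n!$ and hence real. So the data of the first kind
of $\check U$ extend to real regular data on $E_1$. Let $U$ be the
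corresponding solution. Uniqueness on $E_2$ for data of the first kind gives
$U|_{E_2}=\check U$. Hence $U|_{z=0}=U_0$, which is (1).

Assume (2). The series $U=\sum U_nz^n/n!$ converges uniformly on some
$\Omega_r(E_1)$. It satisfies (S) formally, being the Taylor series in $z$ of
$\check U$. By \eqref{T2}, \eqref{cA} and \eqref{cB}, the series for $A_\pm$
and $B_\pm$ may be differentiated termwise in $x$ and $y$. All other unknowns
are integrated in \eqref{int} only in the $z$-direction or inside $z=0$. Hence
$U$ solves \eqref{int} for its own data of the first kind, which are real and
regular. By Proposition \ref{goursat}, $U$ is a regular solution of (S), and
(1) follows.

Finally, if $U_0$ is analytic, its data of the second kind are regular on
$E_3$. The solution on $E_3$ restricts to $\check U$, so (3) holds. The net is
analytic by Theorem \ref{class}.
\end{proof}

\begin{remark}
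Condition (3) is a genuine restriction. Any smooth real data of the first kind
on $E_2$ give a solution whose restriction to $z=0$ is a Cauchy datum,
provided that $0<\vp(0)<\pi/2$. Thus Cauchy data depend on six free smooth
functions of one variable, and they extend to a net exactly when four of these
functions are analytic.
\end{remark}

\subsection{Cauchy data of a 2-metric with curvature $-1$}

Let $\hat g$ be a smooth marked metric, and let $\vp(x,y)$ and $v(x,y)$ be
given by (3). For $k\neq0$ and a function $R(x,y)$, put
\begin{equation}\label{data}
\begin{gathered}
u=kv,\qquad p=\vp_x,\qquad q=\vp_y,\qquad a=u\hat A,\qquad b=u\hat B,\\
\alpha=Rc-sL\vp,\qquad \beta=Rs+cL\vp .
\end{gathered}
\end{equation}

\begin{prop}\label{constraint}
The vector \eqref{data} is a Cauchy datum if and only if $R$ solves $(4_k)$. A
net issues from $\hat g$ with parameter $k$ if and only if its Cauchy datum
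has the form \eqref{data}.
\end{prop}

\begin{proof}
Suppose that $u\neq0$, $a=u\hat A$, $b=u\hat B$, $p=\vp_x$ and $q=\vp_y$. Then
the four equations $u_x=-as$, $u_y=bc$, $a_y=bp$ and $b_x=-aq$ are equivalent
to (3) with $u$ in place of $v$. The equation $e_2=0$ says that $\alpha$ and
$\beta$ have the form \eqref{data} for some $R$. This proves the second
assertion.

The constraints that remain are $\beta_x=-p\alpha-ua$ and
$\alpha_y=q\beta-ub$. Now
\begin{align*}
(\beta s-\tfrac12u^2)_x-pL\vp&=s(\beta_x+p\alpha+ua),\\
(\alpha c+\tfrac12u^2)_y-qL\vp&=c(\alpha_y-q\beta+ub),
\end{align*}
and the vanishing of the left hand sides is $(4_k)$.
\end{proof}

\begin{theorem}\label{metric}
The nets issuing from $\hat g$ with parameter $k$ correspond bijectively to
the solutions $R$ of $(4_k)$ for which the datum \eqref{data} satisfies the
equivalent conditions of Theorem \ref{cauchy}. If $\hat g$ is analytic, then
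every solution $R$ satisfies them, and the nets are analytic.

There is at most one net for each $k$ unless $(\log\tan\vp)_{xy}\equiv0$. In
that case the solutions of $(4_k)$, if there are any, form an affine line.
\end{theorem}

\begin{proof}
The first statement follows from Proposition \ref{constraint} and Theorem
\ref{cauchy}. The system $(4_k)$ has the form $dR=R\theta+\theta'$, where
\[
\theta=-(\log s^2)_x\,dx-(\log c^2)_y\,dy,\qquad
d\theta=2(\log\tan\vp)_{xy}\,dx\wedge dy .
\]
The difference of two solutions solves $dR=R\theta$. This equation has a
non-zero solution exactly when $d\theta\equiv0$, and then its solutions form a
line.

If $\hat g$ is analytic, then $\vp$, $v$ and $R$ are obtained in turn by
solving analytic ordinary differential equations, first along the $x$-axis and
then along the $y$-lines. So the datum \eqref{data} is analytic.
\end{proof}

\section{2-metrics with more than one evolution}

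In \S4.1 we show that the relation (5) forces a smooth net to be analytic. In
\S4.2 we use this to determine the possible sets $K(\hat g)$.

\subsection{Regularity of the exceptional nets}

\begin{theorem}\label{rigid}
Let $\vp$ be a smooth net with $\vp_z\vp_{xz}\ne0$ at the origin. Suppose that
\begin{equation}\label{calapso}
\vp_z^2=\zeta(x)\sin^2\vp-\eta(y)\cos^2\vp\qquad\text{on } z=0
\end{equation}
for smooth functions $\zeta$ and $\eta$. Then $\vp$, $\zeta$ and $\eta$ are
analytic.
\end{theorem}

The idea is that \eqref{calapso} allows us to eliminate the two smooth data
$P,M$ from \eqref{int}. The resulting equation is singular where $\zeta+\eta$
vanishes, and this does happen (Example 2).

\begin{proof}
\emph{Step 1: an additional equation on $z=0$.} Put $D=\zeta+\eta$ and
$W=(U,D)$. By Theorem \ref{partial}, $W$ is regular on some $\Omega_r(E_1)$.
Differentiating \eqref{calapso}, we obtain on $z=0$
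\begin{equation}\label{dD}
D_x=H_1(W):=-\frac{2(ua+Dcp)}{s},\qquad
D_y=H_2(W):=\frac{2(Dsq-ub)}{c}.
\end{equation}
The first equation reads $\frac12\zeta's+Dcp+ua=0$. Its $y$-derivative is
\[
\tfrac12\zeta'cq+\eta'cp-Dspq+Dc\vp_{xy}+abc+ubp=0 .
\]
Since $ub=Dsq-\frac12\eta'c$, this gives
\begin{equation}\label{G}
D\vp_{xy}=G(W):=-ab-\tfrac12(qH_1+pH_2).
\end{equation}
The functions $H_1,H_2,G$ are holomorphic near $W(0)$.

If $D(0)=0$, then $D_x(0)=-2ua/s\neq0$. So we can fix $\nu\in(0,1)$ such that
either $D(0)\ne0$, or both numbers $D_x(0)\pm\nu D_y(0)$ are non-zero. Put
$\gamma_\pm(\sigma)=(\sigma,\pm\nu\sigma,0)$ and $\mu=(1-\nu)/(1+\nu)\in(0,1)$.
Along $\gamma_\pm$, for small $\sigma\ne0$,
\begin{equation}\label{normal}
\frac{d}{d\sigma}(\nu p\mp q)=\nu L\vp\mp(1-\nu^2)\vp_{xy}
=\nu(\beta c-\alpha s)\mp(1-\nu^2)\frac GD .
\end{equation}

\emph{Step 2: elimination of the smooth data.} We have
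\[
P=\frac M\mu-\frac{2(\nu p-q)}{1-\nu},\qquad
M=\frac P\mu-\frac{2(\nu p+q)}{1-\nu}.
\]
Given $\xi$, put $\sigma=\xi/(1+\nu)$. The point $\gamma_+(\sigma)$ lies on
the lines $x+y=\xi$ and $x-y=\mu\xi$. We proceed as follows: transport $P$ by
\eqref{cP} from $(\xi,0,0)$ to $\gamma_+(\sigma)$; apply the first identity
above; transport $M$ by \eqref{cP} from $\gamma_+(\sigma)$ to $(\mu\xi,0,0)$;
and integrate \eqref{normal}. We then do the same with $\gamma_-$, with the
roles of $P$ and $M$ interchanged. The result is
\begin{equation}\label{reflect}
\begin{aligned}
P(\xi,0,0)&=\mu^{-1}M(\mu\xi,0,0)+m_++J_+(\xi)
 +2(1+\nu)\int_0^{\sigma}\frac GD\bigl(\gamma_+(t)\bigr)\,dt,\\
M(\xi,0,0)&=\mu^{-1}P(\mu\xi,0,0)+m_-+J_-(\xi)
 -2(1+\nu)\int_0^{\sigma}\frac GD\bigl(\gamma_-(t)\bigr)\,dt .
\end{aligned}
\end{equation}
Here $m_\pm$ are constants. The terms $J_\pm$ are fixed linear combinations of
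integrals of $\beta c-\alpha s$ over segments that lie in $\{\rho\le|\xi|\}$
and whose end points are linear in $\xi$.

Take the equation \eqref{int} for the data of the first kind of our net, and
replace the terms $P(x+y,0,0)$ and $M(x-y,0,0)$ in it by the right hand sides
of \eqref{reflect}. Add the equation
\[
D=D(0)+\int_0^1\bigl\{xH_1(W(tx,ty,0))+yH_2(W(tx,ty,0))\bigr\}\,dt .
\]
We obtain an equation $W=\cS W$. The only data left in $\cS$ are constants and
holomorphic functions on the $z$-axis. Hence $\cS$ makes sense on $E_3$ as
well as on $E_1$, and it commutes with restriction from $E_3$ to $E_1$.

\emph{Step 3: a contraction.} Let $W_n$ be the Taylor polynomial of $W$ of
degree $n$ at the origin, and put $\|Y\|_n=\sup_{0<\rho<r}|Y|/\rho^n$. For
$n\ge2$ and $E=E_1,E_3$, let $\cX(E)$ be the set of continuous functions $W'$
on $\Omega_r(E)$ that are holomorphic in the complex variables and satisfy
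$\|W'-W_n\|_n\le1$. This is a complete metric space.

If $r$ is small, depending on $n$, then every $W'=(U',D')\in\cX(E)$ satisfies
$|W'-W_1|\le\rho^{3/2}$. Recall the choice of $\nu$, and note that $G(W(0))=0$
if $D(0)=0$, by \eqref{G}. It follows that there are constants $\delta,C>0$,
independent of $n$, such that at the points $\gamma_\pm(t)$
\[
|D'|\ge\delta|t|,\qquad |G(W')|\le C|D'| .
\]
Thus $G(W')/D'$ is bounded along $\gamma_\pm$. For $E=E_3$ it is therefore
holomorphic in $t$, including at $t=0$. Moreover, for $W',W''\in\cX(E)$ we
have at the same points
\[
\left|\frac{G(W')}{D'}-\frac{G(W'')}{D''}\right|\le\frac{C}{|t|}\,|W'-W''| .
\]
For $j\geq n$ we conclude that
\begin{equation}\label{lip}
\|\cS W'-\cS W''\|_j\le C\Bigl(r+\mu^j+\frac1j\Bigr)\|W'-W''\|_j ,
\end{equation}
with $C$ independent of $n$ and $j$. The term $r$ comes from the non-singular
integrals, and $\mu^j$ from the first terms in \eqref{reflect}. The term $1/j$
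comes from
\[
\int_0^{|\sigma|}t^{-1}\bigl((1+\nu)t\bigr)^j\,dt=|\xi|^j/j,
\qquad |\xi|\le\rho .
\]
Fix $n$ so large, and then $r$ so small, that the constant in \eqref{lip} is
at most $1/2$ for $j=n$.

Since $W-W_n=O(\rho^{n+1})$, we have $W\in\cX(E_1)$ for small $r$. By
\eqref{lip} with $j=n+1$,
\[
\cS W_n-W_n=(\cS W_n-\cS W)+(W-W_n)=O(\rho^{n+1})\qquad\text{on }E_1 .
\]
The left hand side is holomorphic near $0\in\C^3$. So its Taylor coefficients
of degree at most $n$ vanish, and it is $O(\rho^{n+1})$ on $E_3$ too. After
shrinking $r$ we have $\|\cS W_n-W_n\|_n\le1/2$ on both spaces. Hence $\cS$ is
a contraction of $\cX(E_1)$ into itself and of $\cX(E_3)$ into itself.

The fixed point in $\cX(E_3)$ restricts to the fixed point in $\cX(E_1)$,
which is $W$. Therefore $U$ and $D$ are analytic. So are $\zeta=u^2+Dc^2$ and
$\eta=Ds^2-u^2$, where the right hand sides are taken on $z=0$.
\end{proof}

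\subsection{The set of admissible parameters}

\begin{theorem}\label{tri}
For a smooth marked metric $\hat g$ the following are equivalent.

{\rm(a)} $K(\hat g)$ contains $k_1$ and $k_2$ with $k_1^2\ne k_2^2$.

{\rm(b)} $K(\hat g)$ is not empty, and {\rm(5)} holds with smooth $\zeta$ and
$\eta$.

{\rm(c)} $\hat g\in\Met$; in particular, $\hat g$ is analytic.

{\rm(d)} $K(\hat g)=\R\setminus\{0\}$.

\noindent If these conditions hold, then all nets issuing from $\hat g$ are
analytic. If they fail, then $K(\hat g)$ is empty or a pair $\{k,-k\}$.
\end{theorem}

\begin{proof}
As in Proposition 3.4 of \cite{bhs}, we use that $(4_k)$ is affine in
$(R,k^2)$. Consider the equations
\begin{equation}\label{Pi}
(\Pi s^2-\tfrac12v^2)_x=0,\qquad(\Pi c^2+\tfrac12v^2)_y=0 .
\end{equation}
If $\Pi$ solves them, then (5) holds with $\zeta=2\Pi c^2+v^2$ and
$\eta=2\Pi s^2-v^2$. Conversely, if (5) holds, then $\Pi=(\zeta+\eta)/2$
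solves them.

Assume (a). By Theorem \ref{metric}, there are solutions $R_1,R_2$ of $(4_k)$
for $k=k_1,k_2$. Then $\Pi=(R_1-R_2)/(k_1^2-k_2^2)$ solves \eqref{Pi}, and (b)
follows.

Assume (b), and take a net issuing from $\hat g$ with some parameter $k$. It
satisfies \eqref{calapso} with $k^2\zeta$ and $k^2\eta$, and
$ua=k^2\hat A\ne0$ at the origin. By Theorem \ref{rigid}, the net, $\zeta$ and
$\eta$ are analytic, and hence so is $\hat g$. If $R$ is the solution of
$(4_k)$ that belongs to the net, then $R-k^2\Pi$ solves $(4_0)$. This proves
(c).

Assume (c), and let $R_0$ solve $(4_0)$. Then $R_0+k^2\Pi$ solves $(4_k)$ for
every $k$. Theorem \ref{metric} gives (d), as well as the analyticity of all
nets issuing from $\hat g$.

Clearly (d) implies (a). The last assertion follows because the substitution
$z\mapsto-z$ shows that $K(\hat g)=-K(\hat g)$.
\end{proof}

\begin{prop}\label{generic}
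There is a proper analytic subset $Z$ of the space of 3-jets at $0$ of the
sextuples in Main Theorem 1 with the following property. If the jet of a net
does not lie in $Z$, then {\rm(2)} defines a metric $\hat g$ on $z=0$, and
$K(\hat g)=\{\pm h_0'(0)\}$.
\end{prop}

\begin{proof}
The metric $\hat g$ is defined if $h_0'h_1'h_2'\neq0$ at $0$, and then
$h_0'(0)\in K(\hat g)$. Suppose that $K(\hat g)\neq\{\pm h_0'(0)\}$. By
Theorem \ref{tri} the net satisfies \eqref{calapso}, and so \eqref{dD} and
\eqref{G} hold. Equation \eqref{G} can be written as $DF_1=F_2$, where
\[
F_1=q_x-2pq\cot2\vp,\qquad F_2=\frac{uaq}{s}+\frac{ubp}{c}-ab .
\]
Differentiating in $x$ and eliminating $D$ and $D_x$, we find that
\[
\Theta:=F_1(F_2)_x-(F_1)_xF_2+\frac{2F_1}{s}\,(uaF_1+cpF_2)=0 .
\]
For an arbitrary net we have $u_x=-as$, $b_x=-aq$ and
$a_x=\alpha_z+bq+u\beta$. With \eqref{axis}, this shows that $\Theta(0)$ is an
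analytic function of the 3-jet of the sextuple. The free parameter $h_3'(0)$
enters it only through $a_x$, with the coefficient $-F_1(uq/s-b)/(2s)$. This
coefficient is not identically zero on the space of jets. So we may take for
$Z$ the zero set of $\Theta(0)\cdot(h_0'h_1'h_2')(0)$.
\end{proof}

This completes the proof of Main Theorem 2. If the jet lies outside $Z$ and
$f_0$ is not analytic, we obtain a non-analytic metric $\hat g$ that evolves
to a net, for exactly one value of $k^2$. We end with two examples.

\begin{example}
Let $h(x)$ be smooth with $h(0)=0$ and $h'>0$, and let
\[
\hat g=\frac{h'(x)^2dx^2+dy^2}{\sin^2(y+\pi/4)},\qquad
\hat A,\hat B>0,\qquad \lambda=\pi/4 .
\]
Then $\vp=y+\pi/4$ and $v=\sqrt2\,e^{-h}\sin\vp$. So (5) holds with
$\zeta=2e^{-2h}$ and $\eta=0$, and the solutions of $(4_k)$ are
\[
R=k^2e^{-2h}+m/\cos^2\vp,\qquad m\in\R .
\]
If $h$ is analytic, then a net issues from $\hat g$ for each pair $(k,m)$ with
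$k\neq0$, and these nets are distinct. If $h$ is not analytic, then
$K(\hat g)$ is empty by Theorem \ref{tri}, although $(4_k)$ is solvable for
all $k$. Adding a non-zero flat function to an analytic $h$ shows that no
condition on the Taylor series of $\hat g$ at the origin can replace the
criterion in Theorem \ref{cauchy}.
\end{example}

\begin{example}
Let $\vp=\arctan e^{x+y}$ and $v=e^{y-x}$. Since $\vp_x=\vp_y=sc$, the
equations (3) hold with $\hat A=1/s$ and $\hat B=1/c$. We have $L\vp=0$, so
$R=0$ solves $(4_0)$, and (5) holds with $\zeta=e^{-4x}$ and $\eta=-e^{4y}$.
Hence $\hat g\in\Met$. Here $\zeta+\eta$ vanishes along the characteristic
line $x+y=0$, so the singular case in the proof of Theorem \ref{rigid} does
occur.

Note also that $(\log\tan\vp)_{xy}=0$, although $\vp$ depends on both
variables. This metric is therefore missing from the list in Theorem 5 of
\cite{bhs}, which we have not used. It does satisfy the conditions (B) in Main
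Theorem 2 of that paper.
\end{example}

\end{document}
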